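\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\seq}[1]{\langle {#1} \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}

\title[Generic extendibility without iterated forcing]{Generically extendible cardinals\\ without iterated forcing}
\author{Claude}
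\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short, self-contained proof of Usuba's theorem that the generic extendibility of $\om_1$, of $\om_2$, or of some cardinal is equiconsistent with a virtually extendible cardinal. The original proof for $\om_2$ uses a Laver diamond and a revised countable support iteration of subcomplete forcings. We use instead one poset of consistent sets of formulas. A single lemma about countable elementary submodels shows both that it has the required chain condition and that it adds no reals.
\end{abstract}
\maketitle

\section{Introduction}
Extendibility is defined by elementary embeddings between rank initial segments of the universe. If the embeddings are allowed to come from a generic extension, two notions result, depending on the model in which the target is computed. Let us call an elementary embedding $j:M\to N$ between transitive sets a \emph{$\ka$-embedding} if its critical point is $\ka$ and $j(\ka)>M\cap\mathrm{Ord}$.

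\begin{define}
Let $\ka$ be an uncountable cardinal.
\begin{enumerate}
\item (Ikegami, see \cite{U}.) $\ka$ is \emph{generically extendible} if for each $\alpha>\ka$, some generic extension $V[G]$ contains a $\ka$-embedding of $V_\alpha$ into some $V_\beta^{V[G]}$.
\item (Bagaria-Gitman-Schindler \cite{BGS}, Gitman-Schindler \cite{GS}.) $\ka$ is \emph{virtually extendible} if for each $\alpha>\ka$, some generic extension contains a $\ka$-embedding of $V_\alpha$ into some $V_\beta$.
\end{enumerate}
\end{define}

Ikegami asked for the consistency strength of the first notion, and Usuba found the answer.

\begin{thm}[Usuba \cite{U}]\label{main}
Over $\ZFC$, the following four statements are equiconsistent:
\begin{enumerate}
\item Some cardinal is virtually extendible.
\item Some cardinal is generically extendible.
\item $\om_1$ is generically extendible.
\item $\om_2$ is generically extendible.
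\end{enumerate}
\end{thm}

The hard part is to get from (1) to (4). The proof in \cite{U}, the only one we know of, first constructs a Laver diamond for a virtually extendible cardinal. The diamond guides a revised countable support iteration of collapses and Namba forcing. That $\om_1$ survives is deduced from two substantial theorems of Jensen \cite{J}: Namba forcing is subcomplete under $\CH$, and suitable iterations of subcomplete forcings are subcomplete.

Our proof of Theorem \ref{main} uses none of these. Beyond basic forcing, it needs only Fodor's lemma and the absoluteness of well-foundedness. The iteration is replaced by the following theorem, which we prove directly.

\begin{thm}\label{forcing}
Suppose $\CH$ holds and $\ka$ is inaccessible. For each regular $\la$ with $\om_2\le\la<\ka$, let $D_\la\in V_\ka$ be a $\la$-directed poset. Then there is a $\ka$-c.c.\ poset $\bbP\subseteq V_\ka$ which adds no reals and adds a countable cofinal subset to every $D_\la$.
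\end{thm}

A condition in $\bbP$ is a countable consistent set of statements about the cofinal sets to be added. The statements may use arbitrary disjunctions, but only countable conjunctions. Because of this restriction, a witness to consistency can be moved along an elementary embedding (Lemma \ref{key}). Two applications of that lemma give the chain condition, and a third shows that no reals are added.

Several ingredients come from earlier work. Section 2 follows Usuba's arguments; in particular Lemma \ref{lift} isolates the last step of his proof for $\om_2$. For $D_\la=\la$, Theorem \ref{forcing} is a form of Jensen's solution of the extended Namba problem (see \cite{J}), and the two hulls in Lemma \ref{key} are adapted from Jensen's lift-up argument for Namba forcing. Other forcings which make many regular cardinals $\om$-cofinal are given by Lau \cite{Lau} and De Bondt-Veli\v ckovi\'c \cite{DV}. Forcing with consistent sets of infinitary formulas is a familiar idea; Kasum-Veli\v ckovi\'c \cite{KV} note that it usually collapses $\om_1$, and prevent this with side conditions and games. The function in Lemma \ref{menas} is of the kind introduced by Menas \cite{M}, and used for resurrection axioms by Hamkins-Johnstone \cite{HJ} and Fuchs \cite{F}. Our contribution is the poset $\bbP$ and its analysis.

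Sections 2 and 3 prove Theorem \ref{main}. For completeness, Section 4 proves Usuba's companion result that a generically extendible cardinal above $\om_2$ gives $0^{\#}$.

We close with some conventions. A poset is \emph{$\la$-directed} if each of its subsets of size $<\la$ has an upper bound. The set $[X]^{<\la}$ is ordered by inclusion, and $g[X]$ is the pointwise image of $X\cap\mathrm{dom}(g)$ under a function $g$. Without a superscript, $V_\alpha$ is computed in the ground model.

Call $\alpha$ \emph{good} if $V_\alpha$ satisfies a fixed, sufficiently large finite fragment of $\ZFC$. By reflection, the good ordinals contain a closed unbounded class. If $\alpha$ is good, then $V_\alpha^L=L_\alpha$, the forcing theorem holds over $V_\alpha$, and $V_\alpha[G]=V_\alpha^{V[G]}$ whenever $G$ is generic for a poset in $V_\alpha$. Since $\ka$-embeddings can be restricted to smaller ranks, it suffices to verify either kind of extendibility for unboundedly many $\alpha$.

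\section{Generic extendibility of $\om_1$}

In this section we prove the equiconsistency of (1), (2), and (3), by way of a lifting lemma which also serves for (4). We start with two standard facts. As usual, $\ZFC^-$ is $\ZFC$ with Collection and without Power Set.

\begin{fact}\label{abs}
Let $M$ be a transitive set or class model of $\ZFC^-$, let $Z,z\in M$, and let $\varphi$ be a $\Delta_0$-formula. The statement ``some generic extension contains a set $W\subseteq Z$ with $\varphi(W,z)$'' is absolute between $M$ and $V$.
\end{fact}
\begin{proof}
It passes upward because a $V$-generic filter is $M$-generic. Conversely, suppose $V[G]$ contains such a $W$. Take a transitive $T\in M$ with $Z,z\in T$, and a $(V[G],\col(\om,T))$-generic $g$. The existence of $W$ is a $\Sigma^1_1$-statement about a real of $M[g]$ coding $(T,\in,Z,z)$. It holds in $V[G][g]$, hence in $M[g]$ by Mostowski's absoluteness theorem.
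\end{proof}

This applies to the existence of a $\ka$-embedding between two given transitive sets, by putting their satisfaction relations into the parameter $z$.

\begin{fact}\label{inacc}
Suppose $\alpha$ is good and some generic extension contains a $\ka$-embedding $j:V_\alpha\to V_\beta$. Then $j$ is the identity on $V_\ka$, and both $\ka$ and $j(\ka)$ are inaccessible in $V$.
\end{fact}
\begin{proof}
We have $j(V_\gamma)=V_\gamma$ for $\gamma<\ka$, so the first assertion follows by induction on rank. If $x\in V_\ka$ and $g:x\to\ka$ is in $V$, then $j(g)=g$ is bounded in $j(\ka)$, so $g$ is bounded in $\ka$. Thus $\ka$ is inaccessible, and so is $j(\ka)$ by elementarity.
\end{proof}

\begin{prop}\label{down}
Every generically extendible cardinal is virtually extendible in $L$.
\end{prop}
\begin{proof}
Let $\alpha>\ka$ be good. A $\ka$-embedding $V_\alpha\to V_\beta^{V[G]}$ restricts to a $\ka$-embedding of $L_\alpha=V_\alpha^L$ into $L_\beta=V_\beta^L$. Apply Fact \ref{abs} with $M=L$.
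\end{proof}

\begin{lemma}\label{lift}
Let $\alpha$ be good with $\cf(\alpha)>\ka$, and let $\bbP\subseteq V_\ka$ be a $\ka$-c.c.\ poset. Suppose some generic extension contains a $\ka$-embedding $j:V_\alpha\to V_\beta$ such that forcing with $j(\bbP)$ over $V$ adds a countable cofinal subset to $([V_\alpha]^{<\ka})^V$. Then for every $(V,\bbP)$-generic $G$, some generic extension $V[H]$ of $V[G]$ contains a $\ka$-embedding $V_\alpha^{V[G]}\to V_\beta^{V[H]}$.
\end{lemma}
\begin{proof}
Let $\bbQ=j(\bbP)\in V$, and fix a poset $\bbS\in V$ forcing that some $\ka$-embedding $V_\alpha\to V_\beta$ sends $\bbP$ to $\bbQ$. Every condition and every antichain of $\bbP$ belongs to $V_\ka$, and so is fixed by $j$. Hence $\bbP$ is a complete suborder of $\bbQ$, and by forcing over $V[G]$ we obtain a $(V,\bbQ)$-generic $H\supseteq G$.

In $V[H]$, write $V_\alpha$ as an increasing union $\bigcup_{n<\om}X_n$, where $X_n\in V$, $\size{X_n}^V=\ka$, and $V_\ka\cup\{\ka,\bbP\}\subseteq X_0$. By forcing with $\bbS$, we may assume that $j$ lies in a generic extension of $V[H]$. Each $j\restriction X_n$ belongs to $V$. Indeed, a surjection $s:\ka\to X_n$ in $V$ lies in $V_\alpha$ because $\cf(\alpha)>\ka$, and $j(s(\xi))=j(s)(\xi)$ for all $\xi<\ka$.

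In $V[H]$, consider the tree whose $n$-th level consists of the partial elementary maps from $V_\alpha$ to $V_\beta$ which have domain $X_n$ and extend $j\restriction X_0$. The maps $j\restriction X_n$ form an infinite branch in an outer model. By the absoluteness of well-foundedness, there is an infinite branch in $V[H]$. Its union is a $\ka$-embedding $i:V_\alpha\to V_\beta$ with $i(\bbP)=\bbQ$ and $i[G]=G\subseteq H$. So $\tau_G\mapsto i(\tau)_H$ is a $\ka$-embedding $V_\alpha[G]\to V_\beta[H]$ in $V[H]$.
\end{proof}

\begin{prop}\label{om1}
If $\ka$ is virtually extendible, then $\ka=\om_1$ is generically extendible after forcing with $\col(\om,{<}\ka)$.
\end{prop}
\begin{proof}
Take any good $\alpha$ with $\cf(\alpha)>\ka$, and a $\ka$-embedding $j:V_\alpha\to V_\beta$ in a generic extension. By Fact \ref{inacc}, $\col(\om,{<}\ka)$ is $\ka$-c.c., and its image $\col(\om,{<}j(\ka))$ makes $([V_\alpha]^{<\ka})^V$ countable. So Lemma \ref{lift} applies.
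\end{proof}

\section{Generic extendibility of $\om_2$}

In this section we prove Theorem \ref{forcing}, and use its poset in place of the Levy collapse. The following lemma tells us which posets $D_\la$ to take.

\begin{lemma}\label{menas}
Let $\ka$ be virtually extendible. There is $f:\ka\to\ka$, with $f(\la)\ge\la$ for all $\la$, such that for unboundedly many good $\alpha$ of cofinality $>\ka$, some generic extension contains a $\ka$-embedding $j:V_\alpha\to V_\beta$ with $j(f)(\ka)=\alpha$.
\end{lemma}
\begin{proof}
Let $E(\la,\alpha,\beta)$ say that some generic extension contains a $\la$-embedding $V_\alpha\to V_\beta$. By Fact \ref{abs}, $E$ is absolute to $V_\mu$ for every inaccessible $\mu$. Let $f(\la)$ be the least $\alpha\in(\la,\ka)$ such that $E(\la,\alpha,\beta)$ fails for all $\beta<\ka$, and let $f(\la)=\la$ if there is no such $\alpha$.

There is a closed unbounded class of $\alpha>\ka$ such that for every $\alpha'\in(\ka,\alpha)$, some $\beta'<\alpha$ satisfies $E(\ka,\alpha',\beta')$. Take a good $\alpha$ of cofinality $>\ka$ in this class. Let $\beta$ be least with $E(\ka,\alpha,\beta)$, and let $j$ be a corresponding embedding. The function $j(f)$ is defined like $f$, with $j(\ka)$ in place of $\ka$. Since $\alpha<j(\ka)<\beta$, we get $j(f)(\ka)=\alpha$.
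\end{proof}

We now introduce the formulas. A \emph{system} is a sequence $D=\seq{D_\la\mid\la\in R}$ of non-empty posets, indexed by a set of ordinals. An \emph{atom} is a symbol $[\la,n,d]$, where $\la$ is an ordinal called its \emph{index}, $n<\om$, and $d$ is a set. It should be read as ``the $n$-th term of the sequence through $D_\la$ is $d$''. \emph{Formulas} are generated from atoms by forming $\bigvee\Phi$ for any set $\Phi$ of formulas, and $\bigwedge\Phi$ for any \emph{countable} set $\Phi$ of formulas. There is no negation. Formulas are coded as sets in the usual way. For a set $W$ of formulas, let
\[
W_\la=\{\seq{n,d}\mid[\la,n,d]\in W\},\qquad \supp(W)=\{\la\mid W_\la\ne\emptyset\}.
\]

\begin{define}
A set $W$ of formulas is a \emph{$D$-witness} if:
\begin{enumerate}[(W1)]
\item $\bigwedge\Phi\in W$ implies $\Phi\subseteq W$.
\item $\bigvee\Phi\in W$ implies $\Phi\cap W\ne\emptyset$.
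\item $\supp(W)\subseteq R$, and for each $\la\in\supp(W)$, $W_\la$ is a function from $\om$ onto a cofinal subset of $D_\la$.
\end{enumerate}
A set $p$ of formulas is \emph{$D$-consistent} if some generic extension contains a $D$-witness $W\supseteq p$.
\end{define}

Let $F(p)$ consist of the members of $p$, their subformulas, and all atoms $[\la,n,d]$ such that $\la\in R$ occurs as an index in $p$ and $d\in D_\la$. If $W\supseteq p$ is a $D$-witness, so is $W\cap F(p)$. Hence only subsets of $F(p)$ need be considered, and Fact \ref{abs} applies to $D$-consistency.

The next lemma is the heart of the proof. A witness may exist only in a generic extension, but its image under a given map into $H_{\om_1}$ can be taken to be a countable set of the ground model.

\begin{lemma}\label{key}
Let $D$ be a system in which every $D_\la$ is either countable or $(2^\om)^+$-directed. Let $p$ be countable and $D$-consistent, and let $c$ be a function with values in $H_{\om_1}$. Then there is $a\in H_{\om_1}$ such that
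\begin{quote}
$(*)$ some generic extension contains a $D$-witness $W$ with $p\subseteq W\subseteq F(p)$ and $c[W]=a$.
\end{quote}
\end{lemma}
\begin{proof}
Let $F=F(p)$. Take a large regular $\theta$ and a countable $X\prec H_\theta$ containing $D,p,c$. Put
\[
Y=\{g(b)\mid g\in X\text{ is a function on }H_{\om_1},\ b\in H_{\om_1}\}.
\]
Then $X\cup H_{\om_1}\subseteq Y$, and $Y\prec H_\theta$ by the Tarski-Vaught test.

For $\la\in R\cap X$, the set $X\cap D_\la$ is cofinal in $Y\cap D_\la$. If $D_\la$ is countable, this is because $D_\la\subseteq X$. Otherwise, let $g(b)\in D_\la$ with $g,b$ as above. The set $\ran(g)\cap D_\la\in X$ has size at most $2^\om$, so it has an upper bound in $X\cap D_\la$.

Let $x\mapsto\bar x$ and $y\mapsto y^*$ be the transitive collapses of $X$ onto $M$ and of $Y$ onto $N$. Define the elementary embedding $\sigma:M\to N$ by $\sigma(\bar x)=x^*$. By Fact \ref{abs} and elementarity, $\bar p$ is $\bar D$-consistent in $M$. Since $M$ is countable, $M$-generic filters exist in $V$. So there is a $\bar D$-witness $U\in V$ with $\bar p\subseteq U\subseteq\bar F$.

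We check that $W=\sigma[U]$ is a $D^*$-witness with $p^*\subseteq W\subseteq F^*$. If $\Phi$ is countable in $M$, then $\sigma(\Phi)=\sigma[\Phi]$. This gives $p^*\subseteq W$ and (W1). Elementarity gives $W\subseteq F^*$ and (W2). For (W3), we have $\supp(W)=\sigma[\supp(U)]$, and $W_{\sigma(\la)}=\sigma\circ U_\la$ for $\la\in\supp(U)$. This function has cofinal range because, by the second paragraph, $\sigma$ maps $(\bar D)_\la$ cofinally into $(D^*)_{\sigma(\la)}$.

The collapse of $Y$ fixes $H_{\om_1}$ and each of its elements. Thus $a=c^*[W]$ is a countable subset of $H_{\om_1}$, so $a\in H_{\om_1}$ and $a^*=a$. By Fact \ref{abs}, the existence of $W$ implies that $N$ satisfies $(*)$ for $D^*,p^*,c^*,a^*$. Hence $(*)$ holds for $D,p,c,a$ in $H_\theta$, and therefore in $V$.
\end{proof}

Now assume the hypotheses of Theorem \ref{forcing}. Let $R$ be the set of regular cardinals in $[\om_2,\ka)$, and let $D=\seq{D_\la\mid\la\in R}$. Define
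\[
\bbP=\{p\in V_\ka\mid p\text{ is a countable $D$-consistent set of formulas}\},
\]
ordered by reverse inclusion. Two conditions are compatible exactly when their union is $D$-consistent. The next three lemmas prove Theorem \ref{forcing}.

\begin{lemma}\label{generic}
If $G$ is $(V,\bbP)$-generic, then $\bigcup G$ is a $D$-witness with support $R$. In particular, every $D_\la$ has a countable cofinal subset in $V[G]$.
\end{lemma}
\begin{proof}
Let $p\in\bbP$, and in a generic extension where $V_\ka$ is countable take a $D$-witness $W$ with $p\subseteq W\subseteq F(p)$. For each $\la\in R\setminus\supp(W)$, add to $W$ the atoms describing some cofinal $\om$-sequence in $D_\la$. Now $W$ is a $D$-witness with support $R$, and $p\cup\{\varphi\}\in\bbP$ for every $\varphi\in W$. So $p$ can be extended to contain any one of the following:
\begin{enumerate}
\item a given conjunct of a conjunction in $p$;
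\item some disjunct of a given disjunction in $p$;
\item some atom $[\la,n,d]$, for given $\la\in R$ and $n<\om$;
\item some atom $[\la,n,d]$ with $d\ge e$, for given $\la\in R$ and $e\in D_\la$.
\end{enumerate}
Any two members of $\bigcup G$ lie in a common $D$-witness. Hence $(\bigcup G)_\la$ is a partial function into $D_\la$ for $\la\in R$, and is empty for $\la\notin R$. The rest follows by density.
\end{proof}

\begin{lemma}\label{cc}
$\bbP$ has the $\ka$-c.c.
\end{lemma}
\begin{proof}
Let $\seq{p_\mu\mid\mu<\ka}$ be a sequence of conditions. We find two of them with witnesses that agree on the common part of their supports.

Suppose $\mu<\ka$ has cofinality $\om_1$, and fix an increasing cofinal sequence $\seq{\mu_\xi\mid\xi<\om_1}$ in $\mu$. Let $c$ send each atom of $F(p_\mu)$ with index $\la<\mu$ to the least $\xi$ with $\la<\mu_\xi$. By $\CH$, Lemma \ref{key} applies, and the set $a$ which it provides is bounded in $\om_1$. So there is $\gamma_\mu<\mu$ such that $p_\mu$ is $D^\mu$-consistent, where
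\[
D^\mu=D\restriction\bigl(R\setminus[\gamma_\mu,\mu)\bigr).
\]
By Fodor's lemma, $\gamma_\mu$ has a constant value $\gamma$ on a stationary set $S$. Fix an infinite $\rho<\ka$ with $D\restriction\gamma\in V_\rho$. We may assume that $\min(S)>\size{V_{\rho+1}}$.

Let $h$ be $(V,\col(\om,V_\rho))$-generic, and work in $V[h]$. Here $2^\om<\min(S)$, and $\ka$ is still inaccessible. For $\la\in R\cap\gamma$ the poset $D_\la$ is hereditarily countable. For $\la\in R\setminus\min(S)$ it is still $\la$-directed, because the collapse has size $<\la$. For $\mu\in S$, the set $p_\mu$ is still $D^\mu$-consistent, as we can force over $V[h]$ with the same poset as over $V$. So we can apply Lemma \ref{key} to $D^\mu$, $p_\mu$, and the identity map on the atoms $[\la,n,d]$ with $\la\in R\cap\gamma$ and $d\in D_\la$. We obtain $a_\mu\in H_{\om_1}^{V[h]}$ and, in a generic extension of $V[h]$, a $D^\mu$-witness $W^\mu$ with $p_\mu\subseteq W^\mu\subseteq F(p_\mu)$ whose set of atoms of index $<\gamma$ is exactly $a_\mu$.

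The sets $a_\mu$ are equal for $\ka$ many $\mu\in S$. Choose $\mu<\nu$ among these with $p_\mu\in V_\nu$. By product forcing, take $W^\mu$ and $W^\nu$ in a common generic extension. Then $\supp(W^\mu)\subseteq\nu$ and $\supp(W^\nu)\cap\nu\subseteq\gamma$, while $W^\mu_\la=W^\nu_\la$ for all $\la<\gamma$. Hence $W^\mu\cup W^\nu$ is a $D$-witness. It lies in a generic extension of $V$, so $p_\mu\cup p_\nu\in\bbP$.
\end{proof}

\begin{lemma}\label{reals}
$\bbP$ adds no reals.
\end{lemma}
\begin{proof}
For an antichain $A$, let $\psi(A)=\bigvee\{\bigwedge q\mid q\in A\}$. This formula is in $V_\ka$ by Lemma \ref{cc}. Any $D$-witness containing $\psi(A)$ includes some $q\in A$. Therefore $A$ is predense below every condition containing $\psi(A)$.

Suppose $p\Vdash\dot x:\om\to2$. For $n<\om$, let $A_n$ be a maximal antichain below $p$ of conditions deciding $\dot x(n)$, and let $p'=p\cup\{\psi(A_n)\mid n<\om\}$. If $G$ is generic with $p\in G$, then by Lemma \ref{generic},
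\[
\textstyle\bigcup G\ \cup\ \{\bigwedge q\mid q\in G\}\ \cup\ \{\psi(A_n)\mid n<\om\}
\]
is a $D$-witness. So $p'$ is $D$-consistent.

For $q\le p$, put $c(\bigwedge q)=\{\seq{n,k}\mid q\Vdash\dot x(n)=k\}$. Apply Lemma \ref{key} to $p'$ and $c$ to get $a$ and $W$, and let $x=\bigcup a\in V$. Any two conditions whose conjunctions lie in $W$ are compatible, so $x$ is a function. For each $n$ there is $q\in A_n$ with $\bigwedge q\in W$. Hence $x(n)$ is defined, and this $q$ belongs to
\[
B_n=\{r\in A_n\mid r\Vdash\dot x(n)=x(n)\}.
\]
It follows that $W\cup\{\psi(B_n)\mid n<\om\}$ is a $D$-witness. The sequence $\seq{B_n\mid n<\om}$ is in $V$, so $p\cup\{\psi(B_n)\mid n<\om\}$ is a condition. Every $B_n$ is predense below it, so it forces $\dot x=x$.
\end{proof}

This completes the proof of Theorem \ref{forcing}, and we can now treat $\om_2$.

\begin{thm}\label{om2}
If $\ka$ is virtually extendible, then in some generic extension with no new reals, $\ka=\om_2$ and $\ka$ is generically extendible.
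\end{thm}
\begin{proof}
We may assume $\CH$. Indeed, $\col(\om_1,2^\om)\in V_\ka$ forces $\CH$ without adding reals. If $g$ is generic for it and $\alpha$ is good, then any $\ka$-embedding $V_\alpha\to V_\beta$ lifts to $V_\alpha[g]\to V_\beta[g]$, so $\ka$ remains virtually extendible.

Take $f$ from Lemma \ref{menas}, and let $\bbP$ be given by Theorem \ref{forcing} for $D_\la=[V_{f(\la)}]^{<\la}$. Then $\bbP$ preserves $\om_1$ and $\ka$. It gives cofinality $\om$ to every regular $\la$ in between, since $\la$ becomes a countable union of bounded sets. So it forces $\ka=\om_2$.

Let $\alpha$ and $j$ be as in Lemma \ref{menas}. Since $\ka$ is a regular cardinal in $[\om_2,j(\ka))$, it is an index of the system $j(D)$, and $j(D)_\ka=([V_\alpha]^{<\ka})^V$. By elementarity, $j(\bbP)$ adds a countable cofinal subset to this poset over $V_\beta$, hence over $V$. So Lemma \ref{lift} applies for unboundedly many $\alpha$, and $\bbP$ forces that $\ka$ is generically extendible.
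\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{om1} and Theorem \ref{om2} lead from (1) to (3) and to (4). Each of these implies (2), and Proposition \ref{down} leads from (2) back to (1).
\end{proof}

\section{Above $\om_2$}

In this section we recall why Theorem \ref{main} stops at $\om_2$. The proof is a variant of Usuba's covering argument, and it uses three classical results (see \cite{Jech}).

\begin{fact}\label{sharp}
\begin{enumerate}
\item (Jensen.) If $0^{\#}$ does not exist, then every countable subset of $L$ is included in some $Y\in L$ with $\size{Y}\le\om_1$.
\item (Kunen.) If there is a non-trivial elementary embedding $L\to L$, then $0^{\#}$ exists.
\item Set forcing does not add $0^{\#}$.
\end{enumerate}
\end{fact}

\begin{thm}[Usuba \cite{U}]
If $\ka>\om_2$ is generically extendible, then $0^{\#}$ exists.
\end{thm}
\begin{proof}
Suppose not. Take a good $\alpha>\ka$ and work in an extension $V[G]$ containing a $\ka$-embedding $j:V_\alpha\to V_\beta^{V[G]}$. Here $0^{\#}$ still does not exist, and $\om_2=j(\om_2^V)=\om_2^V<\ka$. Let $U=\{A\in\mathcal P(\ka)^L\mid\ka\in j(A)\}$.

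Let $A_n\in U$ for $n<\om$. By Fact \ref{sharp}(1), there are $\nu<\ka$ and $s:\nu\to\mathcal P(\ka)^L$ in $L$ with every $A_n$ in its range. The set $u=\{\xi<\nu\mid\ka\in j(s)(\xi)\}$ is in $L$, and $j(u)=u$. Hence $\ka\in j(\bigcap_{\xi\in u}s(\xi))$, which gives $\emptyset\ne\bigcap_{\xi\in u}s(\xi)\subseteq\bigcap_nA_n$.

It follows that the ultrapower of $L$ by $U$ is well-founded. The ultrapower map moves $\ka$, since $U$ contains every final segment of $\ka$. This contradicts Fact \ref{sharp}(2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGS} J.~Bagaria, V.~Gitman, R.~Schindler,
\emph{Generic Vop\v enka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom.}
Arch. Math. Logic 56, 1--20 (2017).
\bibitem{DV} B.~De Bondt, B.~Veli\v ckovi\'c,
\emph{Adding cofinal countable sequences through multiple regular cardinals by ssp forcing.}
arXiv:2510.24634 (2025).
\bibitem{F} G.~Fuchs,
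\emph{Hierarchies of (virtual) resurrection axioms.}
J. Symb. Log. 83, 283--325 (2018).
\bibitem{GS} V.~Gitman, R.~Schindler,
\emph{Virtual large cardinals.}
Ann. Pure Appl. Logic 169, 1317--1334 (2018).
\bibitem{HJ} J.~D.~Hamkins, T.~A.~Johnstone,
\emph{Resurrection axioms and uplifting cardinals.}
Arch. Math. Logic 53, 463--485 (2014).
\bibitem{Jech} T.~Jech,
\emph{Set theory.} Third millennium edition, Springer (2003).
\bibitem{J} R.~Jensen,
\emph{Subcomplete forcing and $\mathcal L$-forcing.}
In: Lect. Notes Ser. Inst. Math. Sci. Natl. Univ. Singap. 27, 83--182 (2014).
\bibitem{KV} O.~Kasum, B.~Veli\v ckovi\'c,
\emph{Marginalia to a theorem of Asper\'o and Schindler.}
arXiv:2308.08293 (2023).
\bibitem{Lau} D.~Lau,
\emph{Forcing with language fragments, extending Namba forcing, and models of theories with constraints in interpretation.}
arXiv:2402.01213 (2024).
\bibitem{M} T.~K.~Menas,
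\emph{Consistency results concerning supercompactness.}
Trans. Amer. Math. Soc. 223, 61--91 (1976).
\bibitem{U} T.~Usuba,
\emph{Generically extendible cardinals.}
arXiv:2209.12144 (2022).
\end{thebibliography}
\end{document}
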